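\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\av}{\mathrm{av}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title[Tangential deformation quantization]{From the center to the leaves: tangential deformation quantization of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Poisson manifolds with compact isotropy Lie algebras, linearizable transverse structures, no holonomy and Hausdorff leaf space. We prove that such a manifold has a deformation quantization, not necessarily differential, that restricts to every symplectic leaf if and only if no isotropy algebra has a simple ideal of rank at least two. We also show that the enveloping algebra and the symmetric algebra of a Lie algebra need not be isomorphic as modules over the center.
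\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a second countable Hausdorff manifold with a Poisson bracket $\{\ ,\ \}$. It is the disjoint union of its symplectic leaves. We denote by $I_L\subset C^\infty(M)$ the ideal of functions vanishing on the leaf $L$, and by $Z_0$ the algebra of Casimir functions, that is, of smooth functions constant on each leaf. Each leaf is a phase space, and one would like a deformation quantization \cite{BFFLS} of $M$ to quantize all of them at once.

\medskip

\noindent{\bf Definition.} A {\em formal product} on $M$ is an associative $\R[[\hbar]]$-bilinear product $f\star g=fg+\sum_{j\geq1}\hbar^jP_j(f,g)$ on $C^\infty(M)[[\hbar]]$, with unit $1$, such that $P_1(f,g)-P_1(g,f)=\{f,g\}$. The $P_j$ are arbitrary bilinear maps on $C^\infty(M)$. If they are bidifferential operators, we speak of a {\em star product}. A formal product is {\em tangential} if $I_L[[\hbar]]$ is a two-sided ideal for every leaf $L$.

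\medskip

Kontsevich \cite{K} proved that star products always exist. Cattaneo, Felder and Tomassini \cite[Theorems 1.1 and 1.2]{CFT} constructed on every Poisson manifold a star product with the following property (their $\epsilon$ is our $\hbar/2$):
\begin{equation}\label{e-CFT}
\text{the center is $Z_0[[\hbar]]$, and $c\star c'=cc'$ for $c,c'\in Z_0$.}
\end{equation}
Every tangential product satisfies \eqref{e-CFT}. Indeed, since $c-c(L)\in I_L$ for all $L$, it even satisfies $c\star f=f\star c=cf$ for $c\in Z_0$ and all $f$. The subject of this paper is the passage from the center to the leaves.

If the bracket has constant rank, tangential star products exist \cite{Ma}, \cite{F}. Cahen, Gutt and Rawnsley \cite{CGR} showed that there is none near the origin of the dual of a semisimple Lie algebra. Their theorem concerns bidifferential operators. Using Kostant's harmonic decomposition \cite{Ko}, Cahen and Gutt \cite{CG} had constructed on these duals a non-differential product that restricts to the regular orbits. It is defined on polynomials only, see \cite{FLL}. For nilpotent Lie algebras, non-differential products were studied by Gammella \cite{Ga}. We solve the existence problem, for smooth functions and for all leaves, in the following class.

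\medskip

\noindent{\bf Definition.} A {\em chart} of $M$ is an open set $U$ with a Poisson diffeomorphism onto a product $B\times V$, subject to three conditions.
\begin{enumerate}
\item[(i)] $B$ is an open ball around $0$ in a symplectic vector space.
\item[(ii)] $V\subset\g^*$ for a compact Lie algebra $\g$, and $V$ is a product of open balls around $0$ in the duals of the simple ideals and of the center of $\g$.
\item[(iii)] The {\em plaques} $B\times O$, where $O\subset V$ is a coadjoint orbit, lie in distinct leaves of $M$.
\end{enumerate}
We call $M$ {\em tame} if its leaf space is Hausdorff and every point is the center $(0,0)$ of a chart.

\medskip

The Lie algebra $\g$ is the isotropy Lie algebra at the center of the chart. Our main result is:

\begin{thm}\label{t-main}
A tame Poisson manifold has a tangential formal product if and only if none of its isotropy Lie algebras has a simple ideal of rank at least two. If this holds, the product can be chosen so that all $P_j$ are continuous in the $C^\infty$ topology.
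\end{thm}

The dual of a compact Lie algebra $\g$ is tame. The transverse structure at $\xi$ is the linear structure of $\g_\xi^*$, because the stabilizer $\g_\xi$ has an invariant complement \cite{We}. Condition (iii) follows from the slice theorem, since coadjoint stabilizers in a compact connected group are connected. The unit sphere of $\g^*$ is tame for the same reasons, with isotropy algebras $\g_\xi\cap\xi^\perp$. The semisimple parts of the $\g_\xi$, $\xi\neq0$, of a simple $\g$ correspond to the proper subdiagrams of the Dynkin diagram. Hence:

\begin{corollary}
Let $\g$ be a compact simple Lie algebra. Then $\g^*$ has a tangential formal product if and only if $\g=\mathfrak{su}(2)$. The unit sphere of $\g^*$ has one if and only if the rank of $\g$ is at most two.
\end{corollary}

Thus for $\mathfrak{su}(2)$ the obstruction of \cite{CGR} disappears when locality is given up. In higher rank there is a second obstruction, which persists even for discontinuous products.

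Both halves of Theorem \ref{t-main} rest on one observation. The singular leaves lie over the walls $\alpha^\vee=0$ of a Weyl chamber, but the central characters of their quantizations lie on the shifted walls $\alpha^\vee=\hbar$. A tangential product identifies the two arrangements modulo the Weyl group, and we show that this is impossible in rank at least two. In rank one we move the walls by a formal diffeomorphism of the leaf space. We then modify the star product \eqref{e-CFT} by means of a non-local operator that differentiates with respect to the quadratic Casimir function.

A weaker requirement than tangentiality is that the quantized algebra be isomorphic to the classical one as a module over the center. For a Lie algebra $\g$, the isomorphism of centers is the Duflo map $c\mapsto\hat c$ from $S(\g)^\g$ to the center of the enveloping algebra $\UU(\g)$, see \cite{Du}, \cite{K}. The coinvariants of $S(\g)$ and $\UU(\g)$ are always isomorphic modules \cite{CR}. For reductive $\g$, so are $S(\g)$ and $\UU(\g)$ themselves \cite{Ko}. Our second result shows that this fails in general.

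\begin{thm}\label{t-module}
Let $\kk$ be a finite dimensional real Lie algebra with an invariant nondegenerate symmetric bilinear form, and let $\n=\kk\otimes t\R[t]/(t^4)$. Then $\UU(\n)$ and $S(\n)$ are isomorphic as $S(\n)^\n$-modules if and only if $[\kk,[\kk,\kk]]=0$.

If $[\kk,[\kk,\kk]]\neq0$, then for some direct sum $\g$ of $\n$ and an abelian Lie algebra there are invariants $f,f_1,\dots,f_m\in S(\g)^\g$ with
\[
\hat f\in\sum_j\UU(\g)\hat f_j,\qquad f\notin\sum_jS(\g)f_j.
\]
\end{thm}

The module isomorphism is not required to respect any filtration.

We do not obtain a criterion for arbitrary Poisson manifolds. In Theorem \ref{t-main}, compactness of the isotropy is used for averaging, and the hypotheses on the leaf space are used to patch Casimir functions.

Section \ref{s-2} contains the facts on quantum momentum maps that both halves of Theorem \ref{t-main} need. The obstruction is derived in Section \ref{s-3}, and the product is constructed in Section \ref{s-4}. Theorem \ref{t-module} is proved in Section \ref{s-5}, which can be read independently. Two standard tools, localization of deformations and averaging, are recalled in Appendices \ref{appA} and \ref{appB}.

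\section{Quantum momentum maps}\label{s-2}
Let $M$ be tame, with leaf space $N$. Two points of a leaf are related by a composition of Hamiltonian flows, and these flows preserve every leaf. Hence the projection $M\to N$ is open, and a Casimir function on a chart $U$ extends uniquely to the open set $U^{\mathrm{sat}}$ formed by the leaves that meet $U$. Since $N$ is Hausdorff, the leaves are closed embedded submanifolds. For the same reason, a Casimir function with compact support in $V$ extends by zero from $U^{\mathrm{sat}}$ to $M$.

Fix a chart $U=B\times V$. Let $\s=[\g,\g]$ and let $G$ be the simply connected group of $\s$. Elements $a\in\s$ are linear functions on $V$, and the operators $\{a,\cdot\}$ integrate to an action of $G$ on the functions on $U$, and on the functions on each plaque.

A {\em deformation} of the algebra of functions on a Poisson manifold $W$ is an $\hbar$-adically complete and separated, $\hbar$-torsion free algebra $A$ with an isomorphism $A/\hbar A\simeq C^\infty(W)$, such that $\hbar^{-1}[\ ,\ ]$ induces the Poisson bracket. We write $\UU_\hbar$ for the algebra generated by $\s$ and a central element $\hbar$, with relations $ab-ba=\hbar[a,b]$.

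\begin{lemma}\label{l-J}
Let $W$ be the chart $U$ or one of its plaques, and let $A$ be a deformation of $C^\infty(W)$.
\begin{enumerate}
\item[(i)] There is a homomorphism $J:\UU_\hbar\to A$ with $J(a)=a$ modulo $\hbar$ for $a\in\s$.
\item[(ii)] For any such $J$, let $\s$ act on $A$ by $a\cdot f=\hbar^{-1}[J(a),f]$. Then every invariant function lifts to an invariant element of $A$.
\item[(iii)] If $W=U$, then $J$ maps the center of $\UU_\hbar$ to the center of $A$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof:}
Suppose that $[Ja,Jb]-\hbar J[a,b]=\hbar^{n+1}\omega(a,b)$ modulo $\hbar^{n+2}$, with $n\geq1$. By the Jacobi identity, $\omega$ is a $2$-cocycle of $\s$ with values in $C^\infty(W)$. By Lemma \ref{l-av} it is a coboundary, and a correction of $J$ of order $\hbar^n$ removes it. This gives (i). The obstructions in (ii) lie in $H^1(\s,C^\infty(W))=0$.

For (iii), let $z\in\UU_\hbar$ be central. The derivation $[J(z),\cdot]$ annihilates $J(\s)$ and all invariant elements. If it were not zero, its leading term in $\hbar$ would be a nonzero vector field on $U$. By (ii) this vector field annihilates the invariant functions as well as $\s$, hence a system of coordinates. This is a contradiction. $\square$

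\medskip

We call a submodule $\mathcal K\subset A$ {\em saturated} if $A/\mathcal K$ has no $\hbar$-torsion.

\begin{lemma}\label{l-perfect}
Let $\s'$ be an ideal of $\s$, and let $\mathcal K$ be a saturated, $\hbar$-adically closed two-sided ideal of a deformation $A$. If a homomorphism $J:\UU_\hbar\to A$ maps $\s'$ into $\mathcal K+\hbar A$, then it maps $\s'$ into $\mathcal K$.
\end{lemma}

\noindent{\it Proof:}
If $J(\s')\subset\mathcal K+\hbar^nA$, then $\hbar J[a,b]=[Ja,Jb]\in\mathcal K+\hbar^{2n+1}A$ for $a,b\in\s'$. Since $\s'=[\s',\s']$, it follows that $J(\s')\subset\mathcal K+\hbar^{2n}A$. $\square$

\section{The obstruction in higher rank}\label{s-3}
In this section all algebras are complexified.

\subsection{The quantum discriminant}
Let $\tor$ be a Cartan subalgebra of $\s$, of dimension $r$. Let $\Sigma$ be the set of roots, $\mathcal W$ the Weyl group and $\rho$ the half sum of the positive roots. Choose homogeneous generators $c_1,\dots,c_r$ of $S(\s)^\s\simeq\C[\tor^*]^{\mathcal W}$. Their degrees $d_j\geq2$ satisfy $2\sum(d_j-1)=|\Sigma|$.

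The Harish-Chandra isomorphism \cite{Di} identifies the center of $\UU_\hbar$ with $\C[\tor^*]^{\mathcal W}[\hbar]$, as a graded algebra with $\deg\hbar=1$. At $\hbar=1$, a central element acts on a module of highest weight $\lambda$ by its value at $\lambda+\rho$. Let $\delta$ be the central element
\[
\delta=\prod_{\alpha\in\Sigma}(\alpha^\vee-\hbar).
\]

We need a determinantal formula for $\delta$. It is a variant, for the adjoint representation, of the determinant of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. Identify $\s$ with $\s^*$ by an invariant scalar product, with orthonormal basis $e_\nu$. Let $u_j(a)\in\UU_\hbar$ be the symmetrization of the derivative of $c_j$ in the direction $a$. The maps $u_j:\s\to\UU_\hbar$ are equivariant, so the elements
\[
z_{ij}=\sum_\nu u_i(e_\nu)u_j(e_\nu)
\]
are central.

\begin{lemma}\label{l-det}
The determinant of $(z_{ij})$ is a nonzero constant multiple of $\delta$.
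\end{lemma}

\noindent{\it Proof:}
The determinant is homogeneous of degree $|\Sigma|$. It is not zero, because modulo $\hbar$ it is the Gram determinant of the $dc_j$. By $\mathcal W$-invariance, it suffices to set $\hbar=1$ and to show that it vanishes at $\lambda+\rho$ whenever $\lambda(\alpha^\vee)=0$ for a simple root $\alpha$.

Let $v$ be the highest vector of the simple module of highest weight $\lambda$. Then $\lambda-\alpha$ is not a weight of this module. Define $\beta_j\in\tor^*$ by $u_j(h)v=\beta_j(h)v$ for $h\in\tor$. If $[e,f]=\alpha^\vee$, with root vectors $e,f$ for $\alpha,-\alpha$, then $u_j(\alpha^\vee)v=[e,u_j(f)]v=0$. So $\beta_1,\dots,\beta_r$ lie in a hyperplane, and a nontrivial combination $u=\sum k_ju_j$ satisfies $u(\tor)v=0$.

The space $u(\s)v$ is stable under the Borel subalgebra. If it were not zero it would contain $v$, but its component of weight $\lambda$ is $u(\tor)v=0$. Thus $u(\s)v=0$, and $\sum_jk_jz_{ij}v=0$ for all $i$. $\square$

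\medskip

Recall that $\xi\in\tor^*$ is singular if some coroot vanishes on it.

\begin{lemma}\label{l-singular}
Let $\xi\in\tor^*\cap V$ be singular, let $W=B\times G\xi$ be its plaque, and let $A$ be a deformation of $C^\infty(W)$. Then $J(\delta)=0$ for every $J$ as in Lemma \ref{l-J}.
\end{lemma}

\noindent{\it Proof:}
Evaluation at $\xi$ identifies $\Hom_\s(\s,C^\infty(W))$ with $C^\infty(B)\otimes\s^{G_\xi}$. The space $\s^{G_\xi}$ is contained in $\tor^{\mathcal W_\xi}$, whose dimension $d$ is less than $r$.

The gradients $dc_j(\xi)$ belong to $\s^{G_\xi}$, and they span $\tor^{\mathcal W_\xi}$. To see this, take a polynomial on $\tor^*$ with a prescribed $\mathcal W_\xi$-fixed gradient at $\xi$ and zero gradient at the other points of $\mathcal W\xi$, and average it over $\mathcal W$.

After renumbering, $Ju_1,\dots,Ju_d$ therefore reduce modulo $\hbar$ to a basis of $\Hom_\s(\s,C^\infty(W))$ over $C^\infty(B)$. Functions on $B$ lift to invariants by Lemma \ref{l-J}, (ii). Order by order in $\hbar$ we thus find invariant elements $k_j\in A$ with
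\[
Ju_r(a)=\sum_{j\leq d}Ju_j(a)\,k_j,\qquad a\in\s.
\]
Hence $J(z_{ir})=\sum_{j\leq d}J(z_{ij})k_j$. Multiply on the left by the image of the cofactor of $z_{ir}$ and sum over $i$. The left side becomes $J(\det(z_{ij}))$ and the right side becomes zero. The claim follows from Lemma \ref{l-det}. $\square$

\subsection{Central characters of the leaves}

\begin{proposition}\label{p-no}
If a tame Poisson manifold has a tangential formal product, then for every chart all simple ideals of $\s$ have rank one.
\end{proposition}

\noindent{\it Proof:}
The product induces a formal product on each leaf. It also induces one on $U^{\mathrm{sat}}$: we define it leaf by leaf, and see that it is smooth by multiplying with Casimir cut-off functions. So we may assume that $M=U^{\mathrm{sat}}$, and then $Z_0=C^\infty(V)^G$.

Let $A=(C^\infty(M)[[\hbar]],\star)$. By Lemma \ref{l-loc}, we can localize $A$ to a deformation $A_U$ of $C^\infty(U)$, and $A/I_L[[\hbar]]$ to a deformation $A_{L\cap U}$ of the functions on the plaque $L\cap U$. Restriction lifts to a homomorphism $A_U\to A_{L\cap U}$.

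The algebra $Z_0[[\hbar]]$, with its pointwise product, embeds in the center of $A_U$. It is the whole center, since the leading coefficient of a central element is a Casimir function. The homomorphism to $A_{L\cap U}$ maps a series of Casimir functions to its value on $L$.

Choose $J:\UU_\hbar\to A_U$ as in Lemma \ref{l-J}. Regard $c_j\in\C[\tor^*]^{\mathcal W}$ as a central element of $\UU_\hbar$, and put
\[
\Phi_j=J(c_j)=c_j+O(\hbar)\in Z_0[[\hbar]].
\]
Write $\delta=D(c_1,\dots,c_r,\hbar)$ with a polynomial $D$, and restrict the $\Phi_j$ to $\tor^*\cap V$. We know two things about $\Phi=(\Phi_1,\dots,\Phi_r)$.
\begin{enumerate}
\item[(a)] $D(\Phi,\hbar)$ vanishes on the walls, by Lemma \ref{l-singular}.
\item[(b)] $\Phi(0)=c(\hbar\rho)$. Indeed, by Lemma \ref{l-perfect} with $\mathcal K=0$, the image of $J(\s)$ on the plaque $B\times\{0\}$ is zero. So the central character of this plaque is that of the trivial representation.
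\end{enumerate}

We pass to Taylor series at $0\in\tor^*$. They are $\mathcal W$-invariant, so $\Phi_j\in\C[[c_1,\dots,c_r,\hbar]]$. An invariant polynomial vanishing on the walls is divisible by the product of the positive coroots. The quotient is anti-invariant, hence divisible by this product again. Thus (a) gives
\begin{equation}\label{e-disc}
D(\Phi(c,\hbar),\hbar)=\gamma(c,\hbar)\,D(c,0),\qquad\gamma=1+O(\hbar).
\end{equation}
We compare the terms of lowest degree in the variables $c_j$, over the field $\C((\hbar))$.

The point $\hbar\rho$ is regular, so the functions $c_j-c_j(\hbar\rho)$ are local coordinates there. The factors $\alpha^\vee-\hbar$ that vanish at $\hbar\rho$ are exactly those of the $r$ simple roots. Hence the lowest term in $w$ of $D(c(\hbar\rho)+w,\hbar)$ is a product of $r$ independent linear forms. By (b), and since the linear part of $\Phi$ is invertible, the same is true for the left side of \eqref{e-disc}. So the lowest term of $D(c,0)$ is a product of $r$ independent linear forms in $c_1,\dots,c_r$.

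Now give $c_j$ the weight $d_j$. This lowest term is weighted homogeneous of weight $|\Sigma|$, so its factors are weighted homogeneous. Being independent, they have the weights $d_1,\dots,d_r$. Therefore
\[
\sum_jd_j=|\Sigma|=2\sum_j(d_j-1),
\]
and all $d_j$ equal $2$. A simple Lie algebra has only one quadratic invariant, so all simple ideals have rank one. $\square$

\section{Construction of tangential products}\label{s-4}
We now assume that $M$ is tame and that all its isotropy algebras have the form $\mathfrak{su}(2)^k\oplus\R^m$.

In a chart, let $\s_1,\dots,\s_k$ be the simple ideals. Let $x^{(i)}\in\R^3$ be orthonormal coordinates on $\s_i^*$, and $Q_i=|x^{(i)}|^2$. In this section $c_1,\dots,c_{k+m}$ denote the functions $Q_1,\dots,Q_k$ followed by linear coordinates on $\R^m$. By Whitney's theorem on even functions \cite{Wh}, the Casimir functions of the chart are the smooth functions of the $c_j$. Thus $N$ is a manifold with corners, with local faces $Q_i=0$, and $Z_0=C^\infty(N)$.

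Fix a star product $\star$ satisfying \eqref{e-CFT}. It restricts to each open set $W$ and gives an algebra $A(W)$. The Casimir functions of a chart $U$ are locally restrictions of global ones. So the center of $A(U)$ consists of the series of Casimir functions, multiplied pointwise. We use only relatively compact charts, on which each $P_j$ has finite order.

\subsection{Differentiation with respect to Casimir functions}
On polynomials, the operator in the next lemma is the derivative with respect to $Q_i$ in the harmonic decomposition used in \cite{CG}. The point is that it extends to smooth functions.

\begin{lemma}\label{l-nabla}
There are continuous $G$-equivariant operators $\nabla_1,\dots,\nabla_{k+m}$ on $C^\infty(U)$ such that $\nabla_i1=0$ and $\nabla_i(c_jf)=c_j\nabla_if+\delta_{ij}f$.
\end{lemma}

\noindent{\it Proof:}
For $i>k$ take the partial derivative. Let $i\leq k$, write $x=x^{(i)}$ and $Q=Q_i$, and treat the other variables as parameters. The Poisson kernel of the sphere $SU(2)$,
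\[
\kappa_s(g)=\frac{1-s^2}{(1-s\operatorname{tr}g+s^2)^2}=\sum_{n\geq0}(n+1)s^n\chi_n(g),\qquad0\leq s<1,
\]
is a central probability density. Here $\chi_n$ is the irreducible character of dimension $n+1$. With $\Delta$ the Laplacian in $x$, set
\[
\nabla_if(x)=\frac12\int_0^1\!\!\int_{SU(2)}t^2\,(\Delta f)(t\,gx)\,\kappa_{\sqrt t}(g)\,dg\,dt.
\]
This is $\Delta$ followed by an average of rotations and contractions with respect to a finite measure. It is therefore continuous, and it is clearly equivariant.

Let $h$ be a harmonic polynomial, homogeneous of degree $l$. Then $\Delta(Q^jh)=2j(2j+2l+1)Q^{j-1}h$. On $Q^{j-1}h$, the integral over $SU(2)$ gives the factor $t^l$ and the contraction gives $t^{2j-2+l}$. Hence $\nabla_i(Q^jh)=jQ^{j-1}h$. This proves the identities on polynomials, which are dense in $C^\infty(U)$. $\square$

\medskip

Choose $J:\UU_\hbar\to A(U)$ as in Lemma \ref{l-J}.

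\begin{lemma}\label{l-T}
Let $C_j=c_j+O(\hbar)$, $1\leq j\leq k+m$, be central elements of $A(U)$. There is a series $T=\mathrm{Id}+\hbar T_1+\cdots$ of continuous operators on $C^\infty(U)$ such that
\[
T1=1,\qquad T\{a,f\}=a\cdot Tf\quad(a\in\s),\qquad T(c_jf)=C_j\star Tf.
\]
\end{lemma}

\noindent{\it Proof:}
We first find a series $S=\mathrm{Id}+O(\hbar)$ of differential operators with the first two properties. At each order the obstruction is a class in $H^1$ of $\s$, with values in the differential operators of some bounded order that annihilate constants. It vanishes by Lemma \ref{l-av}.

Put $L_jf=S^{-1}(C_j\star Sf)$. The $L_j=c_j+O(\hbar)$ are commuting series of $G$-invariant differential operators. We look for $T=ST'$ with $T'c_j=L_jT'$.

Let $\mathcal B$ be the algebra generated by the $\nabla_j$ and the invariant differential operators. The maps $\partial_j(R)=Rc_j-c_jR$ are commuting, locally nilpotent derivations of $\mathcal B$, and $\partial_j(\nabla_i)=\delta_{ij}$. Set
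\[
H_j(R)=\sum_{n\geq0}\frac{(-1)^n}{(n+1)!}\,\partial_j^n(R)\,\nabla_j^{n+1}.
\]
The sum is finite. We have $\partial_jH_j=\mathrm{Id}$ and $H_j(R)1=0$, and $H_j$ commutes with $\partial_i$ for $i\neq j$. Integrating one variable at a time, we get a Poincar\'e lemma: if $\partial_iR_j=\partial_jR_i$ for all $i,j$, then $R_j=\partial_jR$ for some $R\in\mathcal B$ with $R1=0$.

Suppose that $T'=\mathrm{Id}+O(\hbar)$ has coefficients in $\mathcal B$, and that $T'c_j-L_jT'=\hbar^nR_j$ modulo $\hbar^{n+1}$. The expression
\[
(T'c_j-L_jT')c_i+L_j(T'c_i-L_iT')=T'c_jc_i-L_jL_iT'
\]
is symmetric in $i$ and $j$, which gives $\partial_iR_j=\partial_jR_i$. Then $T'-\hbar^nR$ solves the equations modulo $\hbar^{n+1}$. $\square$

\subsection{The ideals of the singular strata}
Fix $i\leq k$. Let $I_i\subset C^\infty(U)$ be the ideal of the submanifold $x^{(i)}=0$. Put $J_\nu=J(x^{(i)}_\nu)$ and
\[
\widehat Q_i=\sum_{\nu=1}^3J_\nu\star J_\nu,\qquad\JJ_i=\sum_{\nu=1}^3J_\nu\star A(U).
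\]
By Lemma \ref{l-J}, (iii), $\widehat Q_i=Q_i+O(\hbar)$ is a series of Casimir functions.

\begin{lemma}\label{l-ideal}
Let $T$ be as in Lemma \ref{l-T}, with $C_i$ equal to $\widehat Q_i$ times a central unit. Then $T(I_i[[\hbar]])=\JJ_i$. The ideal $\JJ_i$ is two-sided, saturated and closed.
\end{lemma}

\noindent{\it Proof:}
Write $A=A(U)$ and let $\av$ denote averaging over the $i$th factor $SU(2)$. For $f\in I_i$, the function $\av f$ is divisible by $Q_i$, and $f-\av f\in\{\s_i,C^\infty(U)\}$ by Lemma \ref{l-av}. Thus $I_i=\{\s_i,C^\infty(U)\}+Q_iC^\infty(U)$, and
\begin{equation}\label{e-TI}
T(I_i[[\hbar]])=\s_i\cdot A+\widehat Q_i\star A.
\end{equation}

Transport the action of $G$ to $A$ by the series $S$ of the previous proof. Since $\s$ acts by derivations, $G$ acts by automorphisms. For $F=\sum J_\nu\star f_\nu$ we then have $F-\av F\in\s_i\cdot A$ and $\av F=\sum J_\nu\star\tilde f_\nu$, where the triple $(\tilde f_\nu)$ transforms like $(J_\nu)$ under the $i$th factor.

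A triple of functions transforming like $x^{(i)}$ is the product of $x^{(i)}$ with a smooth invariant function, again by \cite{Wh}. Order by order we obtain $\tilde f_\nu=J_\nu\star g$ for some $g$, and so $\av F=\widehat Q_i\star g$. Hence $\JJ_i$ is contained in \eqref{e-TI}.

The space \eqref{e-TI} is saturated and closed, and both spaces reduce to $I_i$ modulo $\hbar$. Successive division by the $J_\nu$ shows that they are equal. The same argument applies to $\sum A\star J_\nu$, so the ideal is two-sided. $\square$

\medskip

For an open set $W\subset U$, let $\JJ_i(W)=\sum J_\nu\star A(W)$. Membership in a finitely generated right ideal is a local condition, as one sees by multiplying on the right by a partition of unity. Using cut-off functions in the same way, we find that $\JJ_i(W)$ is two-sided and saturated. Being saturated and finitely generated, it is closed.

Lemma \ref{l-perfect} now shows that $\JJ_i$ is intrinsic. If two charts, with any choices of $J$, have simple ideals that define the same submanifold near a common point, then the two ideals agree near that point.

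\subsection{Moving the faces}

\begin{lemma}\label{l-theta}
There is an algebra automorphism $\theta=\mathrm{Id}+O(\hbar)$ of $C^\infty(N)[[\hbar]]$, given by differential operators, such that in every chart $\theta(Q_i)$ is $\widehat Q_i$ times a central unit.
\end{lemma}

\noindent{\it Proof:}
We first check that divisibility by $\widehat Q_i$ does not depend on the chart. Let $L$ be a leaf in the face $Q_i=0$ and let $p\in L\cap U$. For a series $b$ of Casimir functions defined near $L$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $b$ is divisible by $\widehat Q_i$ modulo $\hbar^n$ near the point $L$ of $N$;
\item[(b)] $b$ belongs to $\JJ_i$ modulo $\hbar^n$ near $p$.
\end{enumerate}
Clearly (a) implies (b). If (b) holds, the leading coefficient of $b$ vanishes on the face near $L$, and so equals $Q_ig$ with a Casimir function $g$. We subtract $\widehat Q_ig$, divide by $\hbar$, and use saturation to repeat the step. Now (a) does not depend on $p\in L\cap U$, and (b) does not depend on the chart containing $p$. Since $L$ is connected, (a) does not depend on the chart.

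Suppose that $\theta$ has been found so that, for every local defining function $Q$ of a face, $\theta(Q)$ is divisible modulo $\hbar^n$ by the corresponding series $\widehat Q$. For $n=1$ the identity has this property. Write
\[
\theta(Q)=u\,\widehat Q+\hbar^n\mu\mod\hbar^{n+1}.
\]
The restriction of $\mu$ to the face is independent of the choices. It is multiplied by $g$ if $Q$ is replaced by $gQ$, so it defines a section of the normal bundle of the face. There is a vector field $v$ on $N$ with $v(Q)=-\mu$ along all faces: in a chart take $-\sum_i\mu_i\,\partial/\partial Q_i$, and patch with a partition of unity on $N$. Then $\exp(\hbar^nv)\circ\theta$ has the required property modulo $\hbar^{n+1}$.

In the limit, $\theta(Q_i)$ is locally divisible by $\widehat Q_i$ to all orders. The local quotients are unique, so they patch over the chart. The quotient is $1$ modulo $\hbar$. $\square$

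\subsection{The global product}

\begin{proposition}\label{p-yes}
There is a series $\sigma=\mathrm{Id}+O(\hbar)$ of continuous operators on $C^\infty(M)$ such that $f*g=\sigma(\sigma^{-1}f\star\sigma^{-1}g)$ is a tangential formal product.
\end{proposition}

\noindent{\it Proof:}
In each chart $U$, let $T_U$ be given by Lemma \ref{l-T} with $C_j=\theta(c_j)$. For a leaf $L$ meeting $U$, consider the two-sided ideal
\[
\JJ_{L,U}=\sum_j\theta\bigl(c_j-c_j(L)\bigr)\star A(U)+\sum_{i:\,Q_i(L)=0}\JJ_i.
\]
The ideal $I_{L\cap U}$ of the plaque is generated by the functions $c_j-c_j(L)$ and by the $I_i$ with $Q_i(L)=0$. Lemmas \ref{l-T}, \ref{l-ideal} and \ref{l-theta} therefore give
\begin{equation}\label{e-local}
T_U\bigl(I_{L\cap U}[[\hbar]]\bigr)=\JJ_{L,U}.
\end{equation}

These ideals agree locally on overlaps. Away from $L$ they contain a unit. Near a point of $L$, the second sum is intrinsic. The first sum is generated there by the $\theta(c)$, where $c$ runs over all Casimir functions vanishing on $L$, by Hadamard's lemma on $N$.

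Let $\JJ_L$ consist of the $F\in A(M)$ such that $F|_U\in\JJ_{L,U}$ for every chart meeting $L$. It is a closed two-sided ideal. Choose a locally finite covering by charts $U_\beta$ and a partition of unity $\chi_\beta$ with compact supports in $U_\beta$.

Every $f\in I_L$ lifts to $\JJ_L$. A lift is the sum of the elements $T_{U_\beta}(f)\star\chi_\beta$ over the charts that meet $L$, and of the functions $f\chi_\beta$ over the other charts.

Now define, using the pointwise product,
\[
\sigma(F)=\sum_\beta\chi_\beta\,T_{U_\beta}^{-1}(F|_{U_\beta}).
\]
Then $\sigma=\mathrm{Id}+O(\hbar)$ and $\sigma(1)=1$, so $*$ is a formal product. By \eqref{e-local}, $\sigma(\JJ_L)\subset I_L[[\hbar]]$. Since every element of $I_L$ lifts to $\JJ_L$, and $\JJ_L$ is closed, successive approximation gives $\sigma(\JJ_L)=I_L[[\hbar]]$. So $I_L[[\hbar]]$ is a two-sided ideal for $*$. $\square$

\medskip

Propositions \ref{p-no} and \ref{p-yes} prove Theorem \ref{t-main}.

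\section{Modules over the center}\label{s-5}
Let $\n=\kk t\oplus\kk t^2\oplus\kk t^3$ be as in Theorem \ref{t-module}. Using the form $\langle\ ,\ \rangle$ of $\kk$, we write points of $\n^*$ as triples $(x,y,z)\in\kk^3$. Define $\hat x,\hat y,\hat z\in\UU(\n)\otimes\kk$ by $\langle\hat x,a\rangle=at$, $\langle\hat y,a\rangle=at^2$ and $\langle\hat z,a\rangle=at^3$.

The components of $z$ and the polynomials
\[
p=\langle y,z\rangle,\qquad q=2\langle x,z\rangle+\langle y,y\rangle
\]
are invariant. Let $\mathcal Z$ be the algebra they generate. Since $\n$ is nilpotent, the Duflo map is the symmetrization. Hence $\hat p=\langle\hat y,\hat z\rangle$ and $\hat q=2\langle\hat x,\hat z\rangle+\langle\hat y,\hat y\rangle$.

The obstruction is the polynomial
\[
R(z,\eta)=\langle[z,\eta],[z,\eta]\rangle,
\]
which is, up to a factor, the curvature of the bi-invariant metric of $\kk$. If $R=0$, the symmetric operator $\mathrm{ad}_\eta^2$ vanishes for all $\eta$. Then $[a,[b,c]]$ is alternating, and zero by the Jacobi identity. So $R=0$ if and only if $[\kk,[\kk,\kk]]=0$.

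Let $\mathfrak m$ be the ideal of the origin in $\R[y,z]$, and let $E=\R[y,z]/\mathfrak m^5$. We make $E$ an $S(\n)$-module by setting $x=0$.

\begin{proposition}\label{p-curv}
If $R\neq0$, every $\mathcal Z$-linear map $\Psi:\UU(\n)\to E$ takes values in $\mathfrak mE$.
\end{proposition}

\noindent{\it Proof:}
It suffices to show that $\Psi(1)\in\mathfrak mE$, since we may compose $\Psi$ with a right multiplication.

Let $\eta,\zeta$ be formal variables in $\kk$ and let $w=\langle\hat x,\eta\rangle+\langle\hat y,\zeta\rangle$. As $\mathrm{ad}_w^3=0$ on $\n$, the derivative of $e^w$ in the direction $v\in\n$ is
\[
e^{w/2}\Bigl(v+\frac1{24}\mathrm{ad}_w^2v\Bigr)e^{w/2}.
\]
For $v=at$ we have $\mathrm{ad}_w^2v=[\eta,[\eta,a]]t^3$. For $v=at^2$ the derivative equals $(v+\frac12[\eta,a]t^3)e^w$, and the first factor does not depend on $\zeta$. So the second derivative in directions $v,v'\in\kk t^2$ is $e^{w/2}vv'e^{w/2}$. With $\Delta_\zeta$ the Laplacian of $\langle\ ,\ \rangle$, we obtain
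\[
\hat z\cdot\partial_\zeta\,e^w=\hat p\,e^w,\qquad
(2\hat z\cdot\partial_\eta+\Delta_\zeta)e^w=\Bigl(\hat q-\frac1{12}R(\hat z,\eta)\Bigr)e^w.
\]
Therefore $F=e^{-\langle y,\zeta\rangle}\Psi(e^w)\in E[[\eta,\zeta]]$ satisfies
\begin{equation}\label{e-pde}
z\cdot\partial_\zeta F=0,\qquad
(2z\cdot\partial_\eta+2y\cdot\partial_\zeta+\Delta_\zeta)F=-\frac1{12}R(z,\eta)F.
\end{equation}

We use the following fact. For two vector variables $u,v$, the operators $u\cdot\partial_v$ and $v\cdot\partial_u$ generate a locally finite action of $\mathfrak{sl}_2$ on polynomials. Hence, for $b>a$, the operator $(u\cdot\partial_v)^{b-a}$ is injective on polynomials homogeneous of degree $a$ in $u$ and $b$ in $v$.

Let $F_{abcd}$ be the component of $F$ of degrees $a,b,c,d$ in $z,y,\zeta,\eta$. The first equation in \eqref{e-pde} gives $F_{abcd}=0$ if $c>a$ and $a+b\leq3$. In particular $F_{3041}=F_{2132}=F_{0110}=0$. The components of degrees $3021$, $2112$ and $2002$ of the second equation then read
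\begin{align}
z\cdot\partial_\eta F_{2022}&=0,\label{e-1}\\
z\cdot\partial_\eta F_{1113}+y\cdot\partial_\zeta F_{2022}&=0,\label{e-2}\\
2z\cdot\partial_\eta F_{1003}+\Delta_\zeta F_{2022}&=-\tfrac1{12}R\,F_{0000}.\label{e-3}
\end{align}
Apply $z\cdot\partial_\eta$ to \eqref{e-2}. By \eqref{e-1} we get $(z\cdot\partial_\eta)^2F_{1113}=0$, so $F_{1113}=0$. Then \eqref{e-2} gives $y\cdot\partial_\zeta F_{2022}=0$, so $F_{2022}=0$. Finally apply $z\cdot\partial_\eta$ to \eqref{e-3}. Since $z\cdot\partial_\eta R=0$, we get $F_{1003}=0$. Thus $R\,F_{0000}=0$, and $F_{0000}$ is the constant term of $\Psi(1)$. $\square$

\medskip

\noindent{\it Proof of Theorem \ref{t-module}:}
Suppose that $R=0$. Then $\n$ is two-step nilpotent. By the Campbell--Hausdorff formula, symmetrization transforms the product of $\UU(\n)$ into the Moyal product of the Poisson tensor, whose coefficients are now Casimir functions. Each term of positive order applies Hamiltonian vector fields to both factors, so it vanishes if one factor is invariant. Hence symmetrization is an isomorphism of modules.

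Suppose that $R\neq0$. The quotient map $S(\n)\to E$ is $\mathcal Z$-linear and onto. By Proposition \ref{p-curv}, no $\mathcal Z$-linear map $\UU(\n)\to E$ is onto. So the two modules are not isomorphic.

For the last claim, regard the dual module $E^*$ as an abelian Lie algebra and put $\g=\n\oplus E^*$. Let $f\in E^*$ be evaluation at the origin. Let the $f_j$ be the invariants
\[
c\otimes\varphi-1\otimes c\varphi\in S(\n)\otimes S(E^*),
\]
where $c$ runs over $p$, $q$ and the components of $z$, and $\varphi$ runs over a basis of $E^*$.

The part of $\UU(\g)/\sum\UU(\g)\hat f_j$ of degree one in $E^*$ is $\UU(\n)\otimes_{\mathcal Z}E^*$. Its dual space is $\Hom_{\mathcal Z}(\UU(\n),E)$, and the value of $\Psi$ on the class of $\hat f$ is the constant term of $\Psi(1)$. This class is therefore zero. In the same description for $S(\g)$, the quotient map $S(\n)\to E$ takes the value $1$ on the class of $f$. $\square$

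\appendix
\section{Localization of deformations}\label{appA}
A formal product need not restrict to open subsets, but the algebra it defines can be localized.

\begin{lemma}\label{l-loc}
Let $A$ be a deformation of $C^\infty(M)$ and let $W\subset M$ be open. There is a deformation $A_W$ of $C^\infty(W)$ and a homomorphism $A\to A_W$ that lifts restriction and maps central elements to central elements. If $L\subset M$ is a closed embedded leaf, and $A\to A'$ lifts restriction to $L$, then there is a compatible homomorphism $A_W\to A'_{L\cap W}$.
\end{lemma}

\noindent{\it Proof:}
Let $\mathcal S_0$ be the set of functions without zeros on $W$. Then $\mathcal S_0^{-1}C^\infty(M)=C^\infty(W)$, by the localization theorem for smooth functions \cite{NS}. Inner derivations of $A/\hbar^nA$ are nilpotent, so the preimage $\mathcal S$ of $\mathcal S_0$ satisfies the Ore conditions; see \cite[Section 2.1]{Ka}. Ore localization is exact. Hence $\mathcal S^{-1}(A/\hbar^nA)$ is flat over $\R[\hbar]/(\hbar^n)$, with reduction $C^\infty(W)$. Let $A_W$ be the inverse limit over $n$.

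An element that commutes with $A$ also commutes with the inverses of the elements of $\mathcal S$. The last claim follows from the universal property of localization. $\square$

\section{Averaging and Lie algebra cohomology}\label{appB}
\begin{lemma}\label{l-av}
Let $G$ be a compact connected semisimple Lie group with Lie algebra $\s$, acting smoothly on a Fr\'echet space $\mathcal V$. Then $H^1(\s,\mathcal V)=H^2(\s,\mathcal V)=0$, and the kernel of the averaging operator is $\s\cdot\mathcal V$.
\end{lemma}

\noindent{\it Proof:}
We have $\mathcal V=\mathcal V^G\oplus\mathcal V'$, where $\mathcal V'$ is the kernel of averaging. The Green function of the Laplacian of $G$ is integrable and central. Integrating the action against it gives an equivariant inverse of the Casimir operator on $\mathcal V'$. In particular $\mathcal V'=\s\cdot\mathcal V$.

The Casimir operator acts by zero on Lie algebra cohomology, so $H^j(\s,\mathcal V')=0$ for all $j$. Finally, $H^j(\s,\mathcal V^G)=H^j(\s)\otimes\mathcal V^G$ vanishes for $j=1,2$ by Whitehead's lemmas. $\square$

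\end{document}
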